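\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title[Exact rates of strong Euler approximation]{Exact rates and the exact H\"older threshold of strong Euler approximation for SDEs driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler approximation of an SDE with a $\beta$-H\"older drift and a nondegenerate Lipschitz coefficient, driven by a L\'evy process of stable type of any order $\alpha\in(0,2)$. For $\beta>1-\alpha/2$ the $L_p$-error is shown to have the same order as for a Lipschitz drift, logarithms included, and matching lower bounds are given. For $\beta=1-\alpha/2$ the approximations still converge to a unique strong solution. For $\beta<1-\alpha/2$, in dimension at least two, we construct for every such noise a time independent drift for which there is no strong solution and the approximations do not converge in probability.
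\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a complete probability space $(\Omega,\F,\PP)$ with a right continuous complete filtration $(\F_t)$, let $N(dt,dy)$ be an $(\F_t)$-Poisson measure on $[0,\infty)\times(\R^d\setminus\{0\})$ with intensity $\nu(dy)dt$. Put $q(dt,dy)=N(dt,dy)-\nu(dy)dt$ and $L=L^0+V$, where
\[
L^0_t=\int_0^t\int_{|y|\le1}y\,q(dr,dy),\qquad V_t=\int_0^t\int_{|y|>1}y\,N(dr,dy).
\]
The subject of this paper is the equation
\begin{equation}
X_t=x_0+\int_0^tb(X_r)dr+\int_0^tG(X_{r-})dL_r,\quad t\in[0,1],\label{sde}
\end{equation}
together with its Euler approximation
\begin{equation}
X^n_t=x_0+\int_0^tb(X^n_{\pi_n(r)})dr+\int_0^tG(X^n_{\pi_n(r)})dL_r,\quad n\ge2,\label{euler}
\end{equation}
where $\pi_n(0)=0$ and $\pi_n(r)=k/n$ for $k/n<r\le(k+1)/n$. Solutions are adapted and c\`adl\`ag. A solution is \emph{strong} if it is adapted to the completed filtration of $L$.

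Let $\alpha\in(0,2)$, $\beta\in(0,1)$, $K\ge1$ and $c_0,p>0$. The following assumptions will be used.

\smallskip
\textbf{S}$(K,c_0)$. \emph{$\nu(|y|>1)\le K$, and for all $r\in(0,1]$ and unit vectors $\ee$,}
\[
\int_{|y|\le r}(\ee\cdot y)^2\nu(dy)\ge c_0r^{2-\alpha},\qquad\int_{|y|\le r}|y|^2\nu(dy)\le Kr^{2-\alpha}.
\]

\textbf{A}$(K,\beta)$. \emph{The norm of $b$ in $C^\beta(\R^d)$ is at most $K$. The $d\times d$ matrix function $G$ is Lipschitz with constant $K$, and $|G(x)|\le K$, $|G(x)^{-1}|\le K$ for all $x$.}

\smallskip
\textbf{M}$(K,p)$. $\int_{|y|>1}|y|^p\nu(dy)\le K$.
\smallskip

Assumption \textbf{S} holds for every nondegenerate $\alpha$-stable process, including the cylindrical one. It also holds for $\nu(dy)=\rho(y)|y|^{-d-\alpha}dy$ with a measurable $\rho$ lying between two positive constants, and for the restriction of this measure to the unit ball. In these two cases \textbf{M} holds for $p<\alpha$ and for all $p$, respectively. A different centering of $L$ only adds a bounded Lipschitz function to $b$, in both (\ref{sde}) and (\ref{euler}).

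In \cite{p}, pathwise uniqueness was proved for $G=I_d$, symmetric stable $L$, $\alpha\ge1$ and $\beta>1-\alpha/2$. In \cite{czz}, this was extended to all $\alpha\in(0,2)$ and Lipschitz $G$, under the same condition on $\beta$. The classical counterexample of \cite{ttw} requires $\beta<1-\alpha$.

In \cite{mx}, Mikulevi\v{c}ius and Xu considered $\alpha\in[1,2)$, $\beta>1-\alpha/2$ and a $0$-homogeneous density $\rho$, H\"older on the sphere and even if $\alpha=1$. They proved that
\begin{equation}
\E\Big[\sup_t|X^n_t-X_t|^p\Big]\le Cn^{-p\beta/\alpha},\quad0<p<\alpha,\label{mx}
\end{equation}
with a version for all $p$ when the noise is truncated. For Lipschitz $b$ they found the better rate $(n/\ln n)^{-p/\alpha}$, which corresponds to the limit theorems of \cite{j} for smooth scalar equations.

The later improvements known to us concern $G=I_d$. In \cite{lz}, all $\alpha\in(0,2)$ are allowed, and the $p$-th moment of the error is estimated by $\E[1\wedge|L_{1/n}|^{p\beta}]$. The resulting order in $L_p$ is at most $1/p$. In \cite{bdg}, stochastic sewing is used to reach the order $\frac12+(\frac\beta\alpha\wedge\frac12)-\varepsilon$ in every $L_p$, under the additional condition $\beta>2-2\alpha$. This condition is a restriction when $\alpha<2/3$, and its removal is recorded as open in \cite[Section 5.4]{b}.

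Our first result shows that the loss due to $\beta$ in (\ref{mx}) does not occur. Let
\[
\varepsilon_n(p)=\begin{cases}
(n/\ln n)^{-p/\alpha}&\text{if }p<\alpha\in(1,2),\\
(n/\ln n)^{-p}&\text{if }p<\alpha=1,\ \nu\text{ symmetric},\\
[n/(\ln n)^2]^{-p}&\text{if }p<\alpha=1,\ \nu\text{ not symmetric},\\
[n/(\ln n)^2]^{-1}&\text{if }p=\alpha\in[1,2),\\
n^{-1}&\text{if }p>\alpha,\ p\ge1,\\
n^{-p}&\text{if }p<1,\ \alpha<1.
\end{cases}
\]

\begin{proposition}\label{upper}
Let $\alpha\in(0,2)$, $\beta\in(1-\alpha/2,1)$, $p>0$, and let $\mathbf S(K,c_0)$, $\mathbf A(K,\beta)$, $\mathbf M(K,p)$ hold. Let $X$ be the unique solution to (\ref{sde}). Then there is $C=C(d,\alpha,\beta,K,c_0,p)$ such that
\[
\E\Big[\sup_t|X^n_t-X_t|^p\Big]\le C\varepsilon_n(p),\quad n\ge2.
\]
\end{proposition}

For $\alpha\ge1$ these are the rates obtained in \cite{mx} for a Lipschitz drift. They are attained by essentially every equation with a nonconstant $G$.

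\begin{proposition}\label{lower}
In addition to the assumptions of Proposition \ref{upper}, let $G$ be continuously differentiable near $x_0$, with $\nabla G(x_0)\ne0$. If $p<\alpha=1$, assume that $\nu$ is symmetric. If $p<1$ and $\alpha<1$, assume that the derivative of $G$ at $x_0$ along the vector $\bar b=b(x_0)-G(x_0)\int_{|y|\le1}y\nu(dy)$ is not zero. Then there is $c>0$ such that for all large $n$,
\[
\E\Big[\sup_t|X^n_t-X_t|^p\Big]\ge c\,\varepsilon_n(p).
\]
\end{proposition}

For constant $G$, the next statement removes both the condition $\beta>2-2\alpha$ and the $\varepsilon$ from the rate of \cite{bdg}, for the noises considered here. No moments of $L$ are needed.

\begin{proposition}\label{additive}
Let $\alpha\in(0,2)$, $\beta\in(1-\alpha/2,1)$, let $\mathbf S(K,c_0)$, $\mathbf A(K,\beta)$ hold, and let $G$ be constant. Then for each $p>0$ there is $C=C(d,\alpha,\beta,K,c_0,p)$ such that
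\[
\E\Big[\sup_t|X^n_t-X_t|^p\Big]\le C\kappa_n^p,\qquad
\kappa_n=\begin{cases}n^{-1/2-\beta/\alpha}&\text{if }\beta<\alpha/2,\\ n^{-1}\ln n&\text{if }\beta=\alpha/2,\\ n^{-1}&\text{if }\beta>\alpha/2.\end{cases}
\]
\end{proposition}

It remains to ask whether the condition $\beta>1-\alpha/2$ is needed. The last two propositions settle this for $d\ge2$.

\begin{proposition}\label{endpoint}
Let $\alpha\in(0,2)$, $\beta=1-\alpha/2$, and let $\mathbf S(K,c_0)$, $\mathbf A(K,\beta)$ hold. Then (\ref{sde}) has a unique solution $X$, this solution is strong, and $\sup_t|X^n_t-X_t|\to0$ in probability. If $\mathbf M(K,p)$ holds as well, then $\E[\sup_t|X^n_t-X_t|^p]\le Cn^{-\delta}$ for some $C,\delta>0$ depending on $d,\alpha,K,c_0,p$.
\end{proposition}

\begin{proposition}\label{counter}
Let $d\ge2$, $\alpha\in(0,2)$, $0<\beta<1-\alpha/2$, $x_0\in\R^d$, $G=I_d$, and let $\nu$ be any measure satisfying $\mathbf S(K,c_0)$. Then there is $b\in C^\beta(\R^d)$ such that (\ref{sde}) has no strong solution on any interval $[0,T]$, $T>0$. No subsequence of $X^n$ converges uniformly in probability.
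\end{proposition}

\begin{corollary}
Let $d\ge2$, $\beta\in(0,1)$, and let $\mathbf S(K,c_0)$ hold. The Euler approximations converge uniformly in probability for all $b\in C^\beta(\R^d)$ and all bounded, Lipschitz, uniformly nondegenerate $G$ if and only if $\beta\ge1-\alpha/2$. The same is true of the existence of a strong solution.
\end{corollary}

The restriction $d\ge2$ is necessary, see \cite{ttw}. For Brownian and fractional Brownian noise, time dependent drifts for which pathwise uniqueness fails were recently constructed in \cite{hr}, where the extension to stable noise is posed as a question; see also \cite{luz} for critical Brownian equations. The principle that finer and finer oscillations near the starting point separate two solutions at once is shared with \cite{hr}. The construction and the proof given here are different.

Three finer points are not decided here: the exact rate at $\beta=1-\alpha/2$, the power of the logarithm at $\beta=\alpha/2$ in Proposition \ref{additive} (for the other two cases see Remark \ref{rem}), and a general lower bound for nonsymmetric $\nu$ when $p<\alpha=1$. In the last case $n/(\ln n)^2$ is the normalization found in \cite{j}.

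As in \cite{p,mx}, the upper bounds start from the It\^o--Tanaka trick. As in \cite{dg,ns,bdg}, the contribution of the drift is treated as a quadrature error. We estimate it one frequency at a time, by comparing $X^n$ with a process that follows the drift \emph{and the intermediate jumps}. Conditioning on these jumps is what makes small $\alpha$ accessible. Comparison with a frozen process, freezing along a flow, and dyadic analysis of the Kolmogorov equation are known from \cite{df}, \cite{cmp} and \cite{czz}, respectively.

Section 2 contains the notation, the quadrature estimate and the Kolmogorov equation. Propositions \ref{upper}--\ref{counter} are proved in Section 3. Standard martingale inequalities are collected in the Appendix.

\section{Notation and Auxiliary Results}

\subsection{Notation}

We write $h=1/n$, $\pi=\pi_n$, $Z^*=\sup_{t\le1}|Z_t|$, and $\|\cdot\|_p$ for the norm in $L_p(\Omega)$. Matrices carry the operator norm. For a function $f$, $|f|_0$ is the supremum norm and $\delta_yf(x)=f(x+y)-f(x)$. For noninteger $s>0$, $|f|_s$ is the usual norm of the H\"older space $C^s=C^s(\R^d)$ of bounded functions. Unless stated otherwise, $C,c>0$ depend only on $d,\alpha,\beta,K,c_0$ and the exponents in the statement at hand. Assumption \textbf{S}$(K,c_0)$ is in force throughout, and so is \textbf{A}$(K,\beta)$, except in Section \ref{sec:counter}.

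The spectrum of a function is the support of its Fourier transform. We use the Littlewood--Paley decomposition $f=\sum_Rf_R$, $R=1,2,4,\ldots$ (see \cite[Chapter 2]{bcd}). Here $f_R=k_R*f$ with $\int|k_R(x)||x|^sdx\le CR^{-s}$ for $s\in[0,1]$. For $R\ge2$ the spectrum of $f_R$ lies in $\{R/2\le|\xi|\le2R\}$. The norm $|f|_s$ is equivalent to $\sup_RR^s|f_R|_0$. If the spectrum of $f$ lies in $\{|\xi|\le2R\}$, then $|D^jf|_0\le C_jR^j|f|_0$ (Bernstein's inequality). We often use
\begin{equation}
|x|^s\le R^{-s}(1+R|x|),\quad s\in[0,1].\label{elem}
\end{equation}

Summing over dyadic shells in \textbf{S}, we have for $r\in(0,1]$
\begin{equation}
\begin{gathered}
\int_{|y|\le r}|y|^p\nu(dy)\le Cr^{p-\alpha}\quad\text{if }p>\alpha,\\
\int_{r<|y|\le1}|y|^p\nu(dy)\le C\begin{cases}r^{p-\alpha}&\text{if }0\le p<\alpha,\\1+|\ln r|&\text{if }p=\alpha.\end{cases}
\end{gathered}\label{nu1}
\end{equation}
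Hence $\int_{|y|\le1}(|y|\wedge r)^2\nu(dy)\le C_0r^{2-\alpha}$ for all $r>0$. The set $\{|\ee\cdot y|<ar\}$ therefore contributes at most $C_0(ar)^{2-\alpha}$ to the first integral in \textbf{S}, and we can fix $a\in(0,1)$ such that
\begin{equation}
\nu(|y|\le r,\ |\ee\cdot y|\ge ar)\ge\tfrac12c_0r^{-\alpha},\quad r\in(0,1],\ |\ee|=1.\label{nu2}
\end{equation}

For a matrix $A$ let
\[
\mathcal L_Af(x)=\int_{|y|\le1}[f(x+Ay)-f(x)-\nabla f(x)Ay]\nu(dy).
\]
By the mean value theorem, for $|A|,|B|\le K$,
\begin{equation}
|\mathcal L_Af-\mathcal L_Bf|_0\le|A-B|\int_{|y|\le1}|y|\sup_{|z|\le K|y|}|\delta_z\nabla f|_0\,\nu(dy).\label{LAB}
\end{equation}

\subsection{Auxiliary Results}

\subsubsection{Estimates of stochastic integrals and of one Euler step}

The first lemma is a version, under \textbf{S}, of Lemmas 1--3 of \cite{mx}, and the proof follows theirs.

\begin{lemma}\label{si}
Let $H$ be a predictable matrix process and $U_t=\int_0^tH_rdL^0_r$.

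(i) If $p>\alpha$ and $p\ge1$, then $\E(U^*)^p\le C\E\int_0^1|H_r|^pdr$.

(ii) Let $\alpha\ge1$, $|H|\le1$ and $\E\int_0^1|H_r|^\alpha dr\le\varrho^\alpha$ with $\varrho\in(0,1]$. Then $\E(U^*)^\alpha\le C\varrho^\alpha(1+|\ln\varrho|)$. If $\alpha>1$ or $\nu$ is symmetric, then $\E(U^*)^p\le C\varrho^p$ for $p<\alpha$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{app}(i) and (\ref{nu1}). For (ii), write $U=U'+U''$, where $U'$ is the integral over $\{|H_r||y|\le\varrho\}$. Then $\E(U'^*)^2\le C\varrho^{2-\alpha}\E\int_0^1|H_r|^\alpha dr\le C\varrho^2$. By (\ref{nu1}), the quantity
\[
I_p=\E\int_0^1\int_{|H_r||y|>\varrho,\,|y|\le1}|H_r|^p|y|^p\nu(dy)dr
\]
is at most $C\varrho^p$ if $p<\alpha$, and at most $C\varrho^\alpha(1+|\ln\varrho|)$ if $p=\alpha$. For $p\in[1,\alpha]$, Lemma \ref{app}(i) gives $\E(U''^*)^p\le CI_p$. For $p<1$ and symmetric $\nu$ the compensator of $U''$ vanishes, and the same bound follows from Lemma \ref{app}(ii). The case $p<1<\alpha$ follows from $p=1$ by Jensen's inequality.
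\end{proof}

Put
\[
\omega_r=1\wedge\big(h^{1/(\alpha\vee1)}+|X^n_r-X^n_{\pi(r)}|\big).
\]
The process $V$ jumps in a given step with probability at most $Kh$. If it does not, then $|X^n_r-X^n_{\pi(r)}|\le K(h+|L^0_r-L^0_{\pi(r)}|)$. Lemma \ref{si} with $H=1_{(0,h]}I_d$ thus gives
\begin{equation}
\E[\omega_r^p|\F_{\pi(r)}]\le Cm_n(p),\qquad m_n(p)=\begin{cases}h^{p/\alpha}&\text{if }p<\alpha,\ \alpha>1,\\h\ln n&\text{if }p=\alpha\ge1,\\h&\text{if }p>\alpha,\ p\ge1.\end{cases}\label{step}
\end{equation}

\subsubsection{Oscillating functionals and the quadrature error}

In this part $\alpha+\beta>1$, and $\gamma$ is fixed with $0<\gamma<1\wedge(\alpha+\beta-1)$. For $R\ge2$, let $\mathcal K_R$ be the set of Borel functions $f(z,x)$ on $\R^d\times\R^d$ such that $|f|\le1$, each $f(z,\cdot)$ has spectrum in $\{R/2\le|\xi|\le2R\}$, and
\[
|f(z,x)-f(z',x)|\le R^{-\gamma}(1+R|z-z'|).
\]

\begin{lemma}\label{decay}
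For $f\in\mathcal K_R$ and $0\le s\le t\le1$,
\[
\big|\E[f(X^n_t,X^n_t)|\F_s]\big|\le C\big(e^{-cR^\alpha(t-s)}+R^{-\gamma}(\ln R)^2\big).
\]
If $b$ is also Lipschitz, the solution of (\ref{sde}) satisfies this estimate with the same constants.
\end{lemma}

\begin{proof}
For the last claim, read the subscript $\pi(r)$ as $r-$ below. Put $\tau=t-s$ and $T=R^\alpha\tau$. We show that for each $M$ there is $R_1$ such that the left side is at most $C(e^{-cT}+T^2R^{-\gamma})$ when $R\ge R_1$ and $1\le T\le M\ln R$, with $c$ independent of $M$. This suffices. Indeed, take $M=1/c$. The lemma is trivial for $T<1$ or $R<R_1$, and for $T>M\ln R$ we first condition on $\F_{s'}$ with $s'=t-MR^{-\alpha}\ln R$.

The noise after time $s$ is independent of $\F_s$, so we treat the path on $[0,s]$ as deterministic. Write $L^0=L'+L''$, where $L'$ is the compensated sum of the jumps with $|y|\le1/(4KR)$. Let $Y$ and $\theta$ coincide with $X^n$ on $[0,s]$ and obey (\ref{euler}) after time $s$, with $L$ replaced by $L^0$ and by $L''$, respectively. Then $\PP(Y_t\ne X^n_t)\le K\tau\le KTR^{-\gamma}$. Moreover $Y-\theta=S+W$, where
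\begin{align*}
S_v&=\int_s^vG(\theta_{\pi(r)})dL'_r,\\
W_v&=\int_s^v[b(Y_{\pi(r)})-b(\theta_{\pi(r)})]dr+\int_s^v[G(Y_{\pi(r)})-G(\theta_{\pi(r)})]dL^0_r.
\end{align*}

\emph{Estimate of $W$.} Let $p=2\wedge(\alpha/\gamma)$. Since $\gamma<\alpha\wedge1$, we have $p>\alpha\vee1$. The number $\varrho=\sup_{v\le t}\|Y_v-\theta_v\|_p$ is finite, because the coefficients are bounded. For $v\in[s,t]$, \textbf{S} gives $R\|S_v\|_2\le CT^{1/2}$. By (\ref{elem}) and Lemma \ref{si}(i),
\[
R\|W_v\|_p\le C\tau R^{1-\beta}(1+R\varrho)+C\tau^{1/p}R\varrho\le CTR^{-\gamma}(1+R\varrho).
\]
If $R_1$ is large, then $CTR^{-\gamma}\le1/2$. Hence $R\varrho\le CT^{1/2}$ and $R\|W_t\|_p\le CT^2R^{-\gamma}$. By the definition of $\mathcal K_R$ and Bernstein's inequality,
\[
\E|f(Y_t,Y_t)-f(\theta_t,\theta_t+S_t)|\le R^{-\gamma}(1+R\varrho)+CR\|W_t\|_p\le CT^2R^{-\gamma}.
\]

\emph{Averaging over the small jumps.} Condition on $L''$, which determines $\theta$ and is independent of $L'$. Put $G_r=G(\theta_{\pi(r)})$. The characteristic function of $RS_t$ is then $e^{-\Psi}$, with
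\[
\Psi(\xi)=\int_s^t\int_{|y|\le1/(4KR)}\big(1-e^{iR\xi\cdot G_ry}+iR\xi\cdot G_ry\big)\nu(dy)dr.
\]
For $1/4\le|\xi|\le4$ we have $|R\xi\cdot G_ry|\le1$. So \textbf{S} and the bounds on $G,G^{-1}$ give $\operatorname{Re}\Psi\ge2cT$ and $|D^j\Psi|\le C_jT$ there. Let $\varphi$ be smooth, supported in this annulus, and equal to $1$ near $\{1/2\le|\xi|\le2\}$. The derivatives of $\varphi e^{-\Psi}$ up to order $d+1$ are bounded by $Ce^{-cT}$. Hence so is the $L_1$-norm of its inverse Fourier transform. The function $\E[f(z,\cdot+S_t)|L'']$ is obtained from $f(z,\cdot)$ by the multiplier $(\varphi e^{-\Psi})(\xi/R)$. It is therefore bounded by $Ce^{-cT}$ for every $z$, and $|\E f(\theta_t,\theta_t+S_t)|\le Ce^{-cT}$.
\end{proof}

\begin{lemma}\label{occ}
Let $\gamma>\alpha/2$, $f\in\mathcal K_R$, $p\ge2$. Let $\phi_r$ stand either for $f(X^n_r,X^n_r)$ or for $f(X^n_{\pi(r)},X^n_{\pi(r)})$. Then
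\[
\Big\|\sup_{t\le1}\Big|\int_0^t\phi_rdr\Big|\Big\|_p\le C(R^{-\alpha}+h)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\tau=R^{-\alpha}+h$, $\epsilon=R^{-\gamma}(\ln R)^2$, $\E_j=\E[\,\cdot\,|\F_{j\tau}]$ and $\zeta_k=\int_{k\tau}^{(k+1)\tau\wedge1}\phi_rdr$ for $0\le k<1/\tau$. Since $|\phi|\le1$, it is enough to estimate the partial sums of the $\zeta_k$. For $r\ge k\tau$ we have $\pi(r)\ge(k-1)\tau$, so Lemma \ref{decay} gives
\[
|\E_{k-j}\zeta_k|\le C\tau(e^{-cj}+\epsilon),\quad-1\le j\le k
\]
(this is trivial for $j\le0$). With $M=\lceil c^{-1}\ln R\rceil$, write
\[
\zeta_k=\sum_{j=0}^{M\wedge k}(\E_{k-j+1}\zeta_k-\E_{k-j}\zeta_k)+\E_{k-(M\wedge k)}\zeta_k.
\]
The moduli of the last terms add up to at most $C(\tau+R^{-1}+\epsilon)$. For fixed $j$, the terms in parentheses are martingale differences in $k\ge j$, bounded by $C\tau(e^{-cj}+\epsilon)$. By Lemma \ref{app}(iii), the maximum of their partial sums has $L_p$-norm at most $C\tau^{1/2}(e^{-cj}+\epsilon)$. Now sum over $j\le M$, using $M\epsilon\le C$ and $R^{-1}+\epsilon\le CR^{-\alpha/2}$.
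\end{proof}

\begin{lemma}\label{quad}
Let $\alpha/2<\gamma<1\wedge(\alpha+\beta-1)$, let $g\in C^\gamma$ be a matrix function, and
\[
Q_t=\int_0^tg(X^n_r)[b(X^n_r)-b(X^n_{\pi(r)})]dr.
\]
Then $\|Q^*\|_p\le C|g|_\gamma\kappa_n$ for every $p\ge2$.
\end{lemma}

\begin{proof}
Let $|g|_\gamma=1$. Up to an error $Ch$, it suffices to consider grid times $t$. Choose a dyadic $R_0$ with $R_0\le n^{1/(\alpha\vee1)}<2R_0$, so that $h\le R_0^{-\alpha}$. Put $b'=\sum_{R\le R_0}b_R$ and $b''=b-b'$. Then $|b'|_\beta\le C$ and $|b''|_0\le CR_0^{-\beta}\le C\omega_r^\beta$. With $x=X^n_r$ and $z=X^n_{\pi(r)}$, the integrand is the sum of
\begin{gather*}
A^1_r=(gb'')(x)-(gb'')(z),\qquad A^2_r=g(z)[b'(x)-b'(z)],\\
A^3_r=[g(x)-g(z)][b'(x)-b'(z)-b''(z)].
\end{gather*}

\emph{Estimate of $A^1$.} By (\ref{elem}), $g(z)b_R(x)$ belongs to $CR^{-\beta}\mathcal K_R$. By Lemma \ref{occ}, the contribution of $A^1$ is at most
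\[
C\sum_{R>R_0}R^{-\beta}(R^{-\alpha}+h)^{1/2}\le CR_0^{-\beta-\alpha/2}\le C\kappa_n.
\]
For $\alpha\le1$, the last step uses $\beta+\alpha/2>1$.

\emph{Martingale parts of $A^2$ and $A^3$.} Both terms are bounded by $C\omega_r^\beta$. Subtract from their integrals over $(kh,(k+1)h]$ the conditional expectations given $\F_{kh}$. We obtain martingale differences bounded by $Ch$, with conditional variances at most $Ch^2m_n(2\beta)$. (If $\alpha\le1$, then $2\beta>1$, so (\ref{step}) applies.) By Lemma \ref{app}(iii), they contribute at most $C(hm_n(2\beta))^{1/2}+Ch\le C\kappa_n$.

\emph{Conditional expectations of $A^3$.} We have $|A^3_r|\le C\omega_r^{\beta+\gamma}$ and $\beta+\gamma>\beta+\alpha/2>1$. So these contribute at most $Cm_n(\beta+\gamma)\le C\kappa_n$.

\emph{Conditional expectations of $A^2$.} Let $P^z_s\varphi(x)=\E\varphi(x+b(z)s+G(z)L_s)$. The $k$-th conditional expectation equals $h\sum_{R\le R_0}F_R(X^n_{kh},X^n_{kh})$, where
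\[
F_R(z,x)=g(z)\frac1h\int_0^h[P^z_sb_R(x)-b_R(x)]ds.
\]
The $P^z_s$ are commuting convolution contractions, with generators
\[
\mathcal B_z\varphi=\nabla\varphi\,b(z)+\mathcal L_{G(z)}\varphi+\int_{|y|>1}\delta_{G(z)y}\varphi\,\nu(dy).
\]
Hence $|P^z_s\varphi-\varphi|_0\le s|\mathcal B_z\varphi|_0$ and $|P^z_s\varphi-P^{z'}_s\varphi|_0\le s|(\mathcal B_z-\mathcal B_{z'})\varphi|_0$. Put $\psi(R)=R^{\alpha\vee1}$ if $\alpha\ne1$, and $\psi(R)=R(1+\ln R)$ if $\alpha=1$. By (\ref{nu1}), $\int_{|y|\le1}R|y|(1\wedge R|y|)\nu(dy)\le C\psi(R)$. So (\ref{LAB}) and Bernstein's inequality give $|\mathcal B_zb_R|_0\le CR^{-\beta}\psi(R)$ and
\begin{align*}
|(\mathcal B_z-\mathcal B_{z'})b_R|_0&\le CR^{-\beta}\big(R|z-z'|^\beta+\psi(R)|z-z'|+1\big)\\
&\le CR^{-\beta}\psi(R)R^{-\gamma}(1+R|z-z'|).
\end{align*}
Here we used (\ref{elem}) and $1-\beta\le\alpha-\gamma$. Thus $|F_1|\le Ch$, and $F_R\in ChR^{-\beta}\psi(R)\mathcal K_R$ for $R\ge2$. By Lemma \ref{occ}, the contribution is at most
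\[
Ch\sum_{R\le R_0}\psi(R)R^{-\beta-\alpha/2}.
\]
For $\alpha\le1$ the sum is bounded, since $\beta+\alpha/2>1$. For $\alpha>1$ it equals $\sum_{R\le R_0}R^{\alpha/2-\beta}$. In both cases we obtain $C\kappa_n$.
\end{proof}

\subsubsection{The Kolmogorov equation in H\"older classes}

Let $\mathcal Au(x)=\nabla u(x)b(x)+\mathcal L_{G(x)}u(x)$. Results close to the next one can be found in \cite{cmp,czz,lz}. We need it under \textbf{S} and with no loss of regularity, so we derive it from Lemma \ref{decay}.

\begin{proposition}\label{pde}
Let $\gamma\in(0,1)$ and $\alpha-1<\gamma\le\alpha+\beta-1$. Then there are $\lambda\in[1,C]$ and $u:\R^d\to\R^d$ such that
\[
\lambda u-\mathcal Au=b,\qquad|u|_{1+\gamma}\le C,\qquad|\nabla u|_0\le1/2.
\]
\end{proposition}

\begin{proof}
Fix $\gamma'$ with $0\vee(\alpha-1)<\gamma'<\gamma$. Assume first that $b,G$ have bounded derivatives of all orders. Let $Y^x$ solve (\ref{sde}) with $L^0$ in place of $L$ and $Y^x_0=x$.

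\emph{A priori estimate.} Let $\lambda\ge1$, $u\in C^{1+\gamma}$ and $\lambda u-\mathcal Au=f\in C^\beta$. Then $\lambda u_R-\mathcal Au_R=w$, where
\[
w(x)=f_R(x)+\int k_R(x-z)\big\{\nabla u(z)[b(z)-b(x)]+(\mathcal L_{G(z)}-\mathcal L_{G(x)})u(z)\big\}dz.
\]
By (\ref{LAB}), $|w|_0\le CR^{-\beta}(|f|_\beta+|u|_{1+\gamma'})$. By It\^o's formula,
\[
u_R(x)=e^{-\lambda t}\E u_R(Y^x_t)+\E\int_0^te^{-\lambda r}w(Y^x_r)dr.
\]
The choice $t=1/\lambda$ gives $|u_R|_0\le C|w|_0/\lambda$. Next take $t=MR^{-\alpha}$ with a large fixed $M$. By Lemma \ref{decay} (with $\gamma'$), $|\E u_R(Y^x_t)|\le|u_R|_0/2$ for all large $R$, so $|u_R|_0\le2MR^{-\alpha}|w|_0$. Therefore, for all $R$,
\[
|u_R|_0\le C(\lambda+R^\alpha)^{-1}R^{-\beta}(|f|_\beta+|u|_{1+\gamma'}).
\]
With $\epsilon=(\alpha+\beta-1-\gamma')/\alpha\in(0,1)$ we have $R^{1+\gamma'-\beta}\le\lambda^{-\epsilon}(\lambda+R^\alpha)$. Hence there is $\lambda_0\le C$ such that
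\begin{equation}
|u|_{1+\gamma'}\le C\lambda^{-\epsilon}|f|_\beta,\qquad|u|_{1+\gamma}\le C|f|_\beta\qquad\text{for }\lambda\ge\lambda_0.\label{apr}
\end{equation}

\emph{Existence.} The first two derivatives of $x\mapsto Y^x_t$ exist, and their moments grow at most exponentially in $t$, uniformly in $x$ (see \cite{ku}). So for some $\lambda_1\ge\lambda_0$ depending on $b,G$, and for $f$ with bounded derivatives, $u(x)=\int_0^\infty e^{-\lambda_1t}\E f(Y^x_t)dt$ has two bounded derivatives and solves $\lambda_1u-\mathcal Au=f$. Mollification, (\ref{apr}) and the Arzel\`a--Ascoli theorem give a solution in $C^{1+\gamma}$ for every $f\in C^\beta$. The passage to the limit in $\mathcal Au$ is by dominated convergence, since $1+\gamma>\alpha$.

By (\ref{apr}), whenever the solution operator exists for some $\lambda\ge\lambda_0$, its norm on $C^\beta$ is at most $C$. Neumann series therefore extend solvability from $\lambda_1$ to all $\lambda\ge\lambda_0$. Take $f=b$ and $\lambda$ so large that (\ref{apr}) yields $|\nabla u|_0\le1/2$. For general $b,G$, fine mollifications satisfy \textbf{A}$(2K,\beta)$, and we pass to the limit in the same way.
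\end{proof}

\section{Proof of Main Results}

We begin with the endpoint, since it provides the solution used in the other statements. The two lemmas in its proof cover all $\beta\ge1-\alpha/2$.

\subsection{Proof of Proposition \protect\ref{endpoint}}

If $\beta=1-\alpha/2$, put $\gamma=\alpha/2$. If $\beta>1-\alpha/2$, fix $\gamma$ as in Lemma \ref{quad}. Take $\lambda,u$ from Proposition \ref{pde}, and let
\[
\Phi(x)=x+u(x),\qquad J(x,y)=\Phi(x+G(x)y)-\Phi(x).
\]
Then $\frac12|x-x'|\le|\Phi(x)-\Phi(x')|\le\frac32|x-x'|$. For an adapted c\`adl\`ag process $Y$ with $Y_0=x_0$, define its \emph{defect} $D^Y$ by
\begin{align*}
\Phi(Y_t)=\Phi(x_0)&+\lambda\int_0^tu(Y_r)dr+\int_0^t\int_{|y|\le1}J(Y_{r-},y)q(dr,dy)\\
&+\int_0^t\int_{|y|>1}J(Y_{r-},y)N(dr,dy)+D^Y_t.
\end{align*}

\begin{lemma}\label{defect}
Every solution of (\ref{sde}) has defect zero. The defect of $X^n$ is $B^n-Q^n$, where
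\[
Q^n_t=\int_0^t\nabla\Phi(X^n_r)[b(X^n_r)-b(X^n_{\pi(r)})]dr.
\]
If $G$ is constant, then $B^n=0$. If $\mathbf M(K,p)$ holds, then $\E(B^{n*})^p\le C\varepsilon_n(p)$.
\end{lemma}

\begin{proof}
Since $1+\gamma>\alpha$, It\^o's formula applies to $\Phi$ (mollify $u$ and pass to the limit). The equation for $u$ reads $\nabla\Phi(x)b(x)+\mathcal L_{G(x)}u(x)=\lambda u(x)$, and this gives the first claim. Put
\begin{align*}
H_r&=G(X^n_{\pi(r)})-G(X^n_{r-}),\\
F_r(y)&=\Phi(X^n_{r-}+G(X^n_{\pi(r)})y)-\Phi(X^n_{r-}+G(X^n_{r-})y)-1_{|y|\le1}\nabla\Phi(X^n_{r-})H_ry.
\end{align*}
The integral $\int_{|y|\le1}F_r(y)\nu(dy)$ equals $(\mathcal L_{G(X^n_{\pi(r)})}-\mathcal L_{G(X^n_{r-})})u(X^n_{r-})$. So It\^o's formula gives the stated defect, with
\[
B^n_t=\int_0^t\nabla\Phi(X^n_{r-})H_rdL^0_r+\int_0^t\int F_r(y)N(dr,dy)=:B^{n,1}_t+B^{n,2}_t.
\]
Note that $|H_r|\le C\omega_r$ for almost all $r$.

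\emph{Estimate of $B^{n,1}$.} By (\ref{step}), Lemma \ref{si}(i) gives the bound $Ch$ if $p>\alpha$, $p\ge1$. For $\alpha\ge1$ and $p\le\alpha$, use Lemma \ref{si}(ii) with $\varrho^\alpha=h\ln n$, after dividing the integrand by a constant. In the cases not yet covered, $p<1$ and $\varepsilon_n(p)=\varepsilon_n(1)^p$, so Jensen's inequality applies.

\emph{Estimate of $B^{n,2}$.} We have $|F_r(y)|\le C|H_r|(|y|^{1+\gamma}\wedge|y|)$. For $p\ge1$, Lemma \ref{app}(ii) gives the bound $Cm_n(p)$. For $p<1$, use Jensen's inequality on $\{|y|\le1\}$ and Lemma \ref{app}(ii) on $\{|y|>1\}$. Since $\E\omega_r^p\le(\E\omega_r)^p$, this gives $Cm_n(1)^p$. Both bounds are at most $C\varepsilon_n(p)$.
\end{proof}

\begin{lemma}\label{stab}
Let $p>0$, and assume that $\mathbf M(K,p)$ holds or that $G$ is constant. Let $Y,Y'$ be adapted c\`adl\`ag processes starting at $x_0$, with $\E[\sup_t|Y_t-Y'_t|^p]<\infty$. Put $\Delta=\E[\sup_t|D^Y_t-D^{Y'}_t|^p]$. Then, for a constant $\delta>0$,
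\[
\E\Big[\sup_t|Y_t-Y'_t|^p\Big]\le C\begin{cases}\Delta&\text{if }\beta>1-\alpha/2,\\\Delta+\Delta^\delta&\text{if }\beta=1-\alpha/2.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $r=|x-x'|$. The difference $J(x,y)-J(x',y)$ is the sum of $\Phi(x+G(x)y)-\Phi(x+G(x')y)$ and $\delta_{G(x')y}u(x)-\delta_{G(x')y}u(x')$. Hence
\[
|J(x,y)-J(x',y)|\le Cr|y|+C\min\{r|y|^\gamma,r^\gamma|y|,r\},
\]
and the first term is absent if $G$ is constant. By (\ref{nu1}),
\begin{equation}
\int_{|y|\le1}|J(x,y)-J(x',y)|^2\nu(dy)\le Cl\,(r\vee\epsilon)^2,\label{J2}
\end{equation}
where $l,\epsilon$ are as follows. If $\gamma>\alpha/2$, then $l=1$, $\epsilon=0$. If $\gamma=\alpha/2$, splitting the integral at $|y|=r$ gives the bound $Cr^2(1+\ln^+(1/r))$, which increases with $r$. In this case (\ref{J2}) holds for any $\epsilon\in(0,1]$ with $l=1+|\ln\epsilon|$.

The integral of $|J(x,y)-J(x',y)|^p$ over $\{|y|>1\}$ is at most $Cr^p$. So is the integral over $\{|y|\le1\}$ when $p>2$.

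Let $Z=\Phi(Y)-\Phi(Y')$ and $z(S,T)=\E[\sup_{S\le t\le T}|Z_t|^p]$. If $l(T-S)\le1$, Lemma \ref{app} gives
\[
z(S,T)\le C(\E|Z_S|^p+\Delta)+C[l(T-S)]^{1\wedge(p/2)}(z(S,T)+\epsilon^p).
\]
So there are $c_1,C_1$ such that $z(S,T)\le C_1(\E|Z_S|^p+\Delta+\epsilon^p)$ when $T-S\le c_1/l$. By iteration, for all $0\le S\le T\le1$,
\[
z(S,T)\le(1+C_1)^{1+l(T-S)/c_1}(\E|Z_S|^p+\Delta+\epsilon^p).
\]
This proves the first case.

In the second case define $t_0$ by $(1+C_1)^{t_0/c_1}=e^{p/2}$. For $T-S\le t_0$, the factor in front is at most $C\epsilon^{-p/2}$. Put $v=\E|Z_S|^p+\Delta$, and take $\epsilon^p=v\wedge1$ (let $\epsilon\to0$ if $v=0$). Then $z(S,T)\le C(v+v^{1/2})$. It remains to apply this $\lceil1/t_0\rceil$ times.
\end{proof}

\emph{Existence, uniqueness and convergence.} Let $\beta=1-\alpha/2$, and assume first \textbf{M}$(K,p)$. The suprema of $X^n$ and of any solution have finite $p$-th moments, because $b,G$ are bounded. Since $Q^{n*}\le C\int_0^1\omega_r^\beta dr\le C$, we have $\E(Q^{n*})^p\le Cm_n(1)^{\beta(p\wedge1)}$. By Lemmas \ref{defect} and \ref{stab}, with a new $\delta>0$,
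\[
\E\Big[\sup_t|X^n_t-X^m_t|^p\Big]\le C(n^{-\delta}+m^{-\delta}).
\]
The limit $X$ is c\`adl\`ag and adapted to the filtration of $L$. Along a subsequence, almost surely $X^n_{\pi_n(r)}\to X_{r-}$ for all $r>0$. So $X$ solves (\ref{sde}), by dominated convergence for stochastic integrals. Letting $m\to\infty$ gives the rate, and Lemma \ref{stab} with $\Delta=0$ gives uniqueness.

In general, delete from $L$ the jumps larger than $k\ge1$, and let $T_k$ be the time of the first one. The new noise has all moments, and $\PP(T_k\le1)\to0$ as $k\to\infty$. The two schemes agree before $T_k$, which yields convergence in probability to a strong solution. Any solution, with its jump at $T_k$ removed, solves the new equation on $[0,T_k\wedge1]$. The proof of Lemma \ref{stab} is unchanged when all processes and integrals are stopped at $T_k$. Hence two solutions agree before $T_k$, for every $k$. \qed

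\subsection{Proof of Propositions \protect\ref{upper} and \protect\ref{additive}}

Since $C^\beta\subset C^{1-\alpha/2}$, there is a unique solution $X$. Apply Lemmas \ref{stab} and \ref{defect} to $X^n$ and $X$, and Lemma \ref{quad} with $g=\nabla\Phi$. Under \textbf{M}$(K,p)$ we obtain
\[
\E\Big[\sup_t|X^n_t-X_t|^p\Big]\le C(\kappa_n^p+\varepsilon_n(p)).
\]
If $\alpha\le1$, then $\beta>\alpha/2$ and $\kappa_n=1/n$. If $\alpha>1$, then $\kappa_n\le Cn^{-1/\alpha}$, because $\beta>1-\alpha/2$ means exactly that $1/2+\beta/\alpha>1/\alpha$. In both cases $\kappa_n^p\le C\varepsilon_n(p)$, and Proposition \ref{upper} follows.

If $G$ is constant, then $X^n-X$ is bounded and $B^n=0$. The same lemmas give Proposition \ref{additive}. \qed

\subsection{Proof of Proposition \protect\ref{lower}}

Here constants may depend on $b,G,\nu,x_0$. Let $Z=\sup_t|X^n_t-X_t|$, and let $H_r$ be as in the proof of Lemma \ref{defect}. If $L$ has a jump $y$ at time $r$, the jump of $X^n-X$ is $H_ry+[G(X^n_{r-})-G(X_{r-})]y$. Hence
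\begin{equation}
|H_ry|\le(2+K)Z\quad\text{if }|y|\le1.\label{jump}
\end{equation}

For $\delta>0$ put $\Omega_k=\{|X^n_{kh}-x_0|\le\delta\}$. There is $t_0\in(0,1/2]$, depending on $\delta$ but not on $n$, such that $\PP(\Omega_k)\ge1/2$ for $kh\le t_0$. Let $E_k$ be events of a common probability $P$, with $E_k$ determined by the increments of $L$ on $[kh,(k+1)h]$. If $j$ is the number of indices with $kh\le t_0$, the sum of the corresponding $1_{\Omega_k\cap E_k}$ has mean at least $jP/2$ and second moment at most $jP+(jP)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\PP\Big(\bigcup_k(\Omega_k\cap E_k)\Big)\ge c(1\wedge nP).\label{second}
\end{equation}

\emph{A tail estimate.} We claim that there is $\varrho_0\in(0,1)$ such that
\begin{equation}
\PP(Z\ge c\varrho)\ge c\big(1\wedge h\varrho^{-\alpha}|\ln\varrho|\big),\qquad h^{1/(\alpha\vee1)}\le\varrho\le\varrho_0.\label{tail}
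\end{equation}
Let $G'(w)$ be the derivative of $G$ at $x_0$ along $w$. The bilinear map $B(v,y)=G'(G(x_0)v)y$ is not zero. Apply (\ref{nu2}) first in $v$ and then in $y$. We find $c_1>0$ such that for $\varrho\le s\le1$ the set
\[
A(s)=\{(v,y):as\le|v|\le s,\ a\varrho/s\le|y|\le\varrho/s,\ |B(v,y)|\ge c_1\varrho\}
\]
has $\nu\otimes\nu$-measure at least $c\varrho^{-\alpha}$. Let $A$ be the union of the disjoint sets $A(s)$ with $s=(a/2)^i\in[\varrho^{1/2},\varrho^{1/4}]$. For small $\varrho$, its measure is at least $c\varrho^{-\alpha}|\ln\varrho|$.

Call a jump large if its modulus is at least $a\varrho^{3/4}$. Let $E_k$ be the event that the $k$-th step contains exactly two large jumps, that in chronological order they form a pair $(v,y)\in A$, and that the rest of $L$ moves by at most $\varrho^{2/3}$ during the step. Since $h\le\varrho^{\alpha\vee1}$, the expected number of large jumps in a step is bounded. The rest of $L$ is independent of them. By (\ref{nu1}), the supremum of its martingale part over a step has $L_2$-norm at most $C\varrho^{3/4}$, and its drift over a step is at most $C\varrho^{3/4}$. Thus $P\ge ch^2\varrho^{-\alpha}|\ln\varrho|$ if $\varrho_0$ is small.

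On $\Omega_k\cap E_k$, at the time $r$ of the second large jump,
\[
X^n_{r-}-X^n_{kh}=G(X^n_{kh})v+O(\varrho^{2/3}),\qquad a\varrho^{1/2}\le|v|\le\varrho^{1/4}.
\]
As $G$ is $C^1$ near $x_0$, for small $\delta$ and $\varrho_0$ we get $|H_ry+B(v,y)|\le c_1|v||y|/2\le c_1\varrho/2$. So $|H_ry|\ge c_1\varrho/2$, and (\ref{tail}) follows from (\ref{jump}) and (\ref{second}).

\emph{The cases $\alpha\ge1$ or $p\ge1$.} Taking $\varrho=\varrho_0$ gives $\E Z^p\ge ch$ for every $p$. For $\alpha\ge1$, taking $\varrho=(h\ln n)^{1/\alpha}$ gives $\E Z^p\ge c(h\ln n)^{p/\alpha}$. Finally, for $\alpha\ge1$ and large $n$,
\[
\E Z^\alpha\ge ch\int_{h^{1/(2\alpha)}}^{\varrho_0}|\ln\varrho|\frac{d\varrho}\varrho\ge ch(\ln n)^2.
\]

\emph{The case $\alpha<1$, $p<1$.} By (\ref{nu2}), for some $c_1>0$ the set $A=\{|y|\le1:|G'(\bar b)y|\ge c_1\}$ has finite positive measure. Let $E_k$ be the event that the $k$-th step contains exactly one jump $y\in A$, at a time $r$ in its second half, and that the moduli of the other jumps in the step add up to at most $\delta h$. For every $s\in(0,1]$, the last condition fails with probability at most $h\nu(|y|>s)+Cs^{1-\alpha}/\delta$. So $P\ge ch$ for large $n$. On $\Omega_k\cap E_k$,
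\[
X^n_{r-}-X^n_{kh}=(r-kh)\bar b+O(\delta^\beta h).
\]
Hence $|H_ry|\ge c_1h/4$ if $\delta$ is small and $n$ is large. By (\ref{jump}) and (\ref{second}), $\PP(Z\ge ch)\ge c$. \qed

\begin{remark}\label{rem}
The rates of Proposition \ref{additive} for $\beta\ne\alpha/2$ are optimal in the following sense.

(i) Let $G$ be constant, and suppose that $A=\{y:|b(x_0+Gy)-b(x_0)|\ge c_1\}$ has positive $\nu$-measure for some $c_1>0$. Let $E_k$ be the event that the $k$-th step contains exactly one jump in $A$, in its first half, and that the rest of $L$ moves by at most $\delta$. For small $\delta$, on $\Omega_k\cap E_k$,
\[
c_1h/4\le\Big|\int_{kh}^{(k+1)h}[b(X^n_r)-b(X^n_{kh})]dr\Big|\le2Z+KhZ^\beta.
\]
By (\ref{second}), $\PP(Z\ge c/n)\ge c$ for large $n$.

(ii) Let $d\ge2$, $G=I_d$, $x_0=0$ and $R=Mn^{1/\alpha}$. Let the second component of $b$ be $R^{-\beta}\cos Rx_1$ or $R^{-\beta}\sin Rx_1$, and let the others be zero. Then $|b|_\beta\le3$. If $L^1$ is the first coordinate of $L$, the error at time $1$ is the real or the imaginary part of
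\[
R^{-\beta}\Big(h\sum_{k<n}e^{iRL^1_{kh}}-\int_0^1e^{iRL^1_r}dr\Big).
\]
By (\ref{nu2}), $|\E e^{iRL^1_t}|\le e^{-cR^\alpha t}$. So for a large fixed $M$, the first term in parentheses has second moment at least $h/2$, and the other has second moment at most $ChM^{-\alpha}\le h/8$. Hence, for $p\ge2$, the rate $n^{-1/2-\beta/\alpha}$ cannot be improved uniformly over a ball of $C^\beta$.
\end{remark}

\subsection{Proof of Proposition \protect\ref{counter}}\label{sec:counter}

We use the It\^o--Tanaka trick in reverse: the map $\Phi(x)=x+u(x)$ is chosen first, and $b$ is computed from it. For two solutions $Y,Y'$ with the same noise, the jumps of $\Phi(Y)-\Phi(Y')$ will be mostly orthogonal to this vector, and so will push it away from zero. This mechanism is familiar from isotropic Brownian flows \cite{lr}.

We may take $x_0=0$. Let $\Pi$ be the projection on the first two coordinates, and let $\mu$ be the image under $\Pi$ of $\nu$ restricted to $\{|y|\le1\}$, with any mass at the origin discarded. Put $c_*=\int y\mu(dy)$ if $\alpha<1$, and $c_*=0$ otherwise. The drift will be $b(x)=(c_*+\tilde b(\Pi x),0,\ldots,0)$ with $\tilde b:\R^2\to\R^2$. Between the jumps of $V$, the projection $Y=\Pi X$ of a solution satisfies
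\begin{equation}
dY_t=\tilde b(Y_t)dt+d\ell_t,\qquad\ell_t=\Pi L^0_t+c_*t.\label{planar}
\end{equation}
The generator of $\ell$ is $\mathcal Lf(x)=\int[\delta_yf(x)-1_{\alpha\ge1}\nabla f(x)y]\mu(dy)$.

Let $\mathcal M$ be the set of measures $\mu'$ on $\R^2\setminus\{0\}$ that satisfy (\ref{nu2}) and $\int(|y|\wedge r)^2\mu'(dy)\le C_0r^{2-\alpha}$ for all $r>0$. It contains $\mu$. For $\Lambda\ge1$ it is invariant under the scaling $\mu'\mapsto\mu'_\Lambda$, where $\int fd\mu'_\Lambda=\Lambda^{-\alpha}\int f(\Lambda y)\mu'(dy)$. The bounds (\ref{nu1}) hold uniformly on $\mathcal M$. Therefore
\begin{equation}
\begin{split}
\vartheta(\Lambda)&:=\sup_{\mu'\in\mathcal M}\Lambda^{-\alpha/2}\int(|y|\wedge1)(\Lambda|y|\wedge1)\mu'(dy)\\
&\le C\Lambda^{-\alpha/2}(1+\Lambda^{\alpha-1})(1+\ln\Lambda)\to0\quad\text{as }\Lambda\to\infty.
\end{split}\label{cross}
\end{equation}
For a unit vector $\ee\in\R^2$ define the quadratic form $\mathcal Q_\ee(v)=|v|^2-2(\ee\cdot v)^2$.

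\begin{lemma}\label{profile}
For every $\mu'\in\mathcal M$ there is a smooth $U:\R^2\to\R^2$ such that
\[
\int\mathcal Q_\ee\big(\delta_y\nabla U(x)\ee\big)\mu'(dy)\ge\tfrac12,\qquad x\in\R^2,\ |\ee|=1,
\]
and $|D^jU|_0\le C_j$ for all $j\ge0$, with $C_j$ independent of $\mu'$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi$. For a smooth $2\pi$-periodic function $w$ on $\R$ put
\[
\Gamma_{\mu'}w(t)=\int[w(t+\xi\cdot y)-w(t)]^2\mu'(dy).
\]
All bounds below are uniform in $\mu'\in\mathcal M$ and in $\xi$.

\emph{One wave.} We claim that $0<m_0\le\Gamma_{\mu'}\cos\le M_0$ for some constants $m_0,M_0$. The upper bound is clear. For the lower one, use $|\cos(t+s)-\cos t|=2|\sin(s/2)\sin(t+s/2)|$. Consider the two sets in (\ref{nu2}) with $\ee=\xi$ and $r=1$, $r=a/2$. On both, $|\sin(\xi\cdot y/2)|\ge\sin(a^2/4)$. If $s$ and $s'$ are values of $\xi\cdot y$ on the first and on the second set, then $a/2\le|s-s'|\le2$, so
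\[
|\sin(t+s/2)|+|\sin(t+s'/2)|\ge|\sin((s-s')/2)|\ge\sin(a/4).
\]
Hence $|\sin(t+\xi\cdot y/2)|\ge\frac12\sin(a/4)$ on the whole of one of the two sets, and the claim follows.

\emph{Making $\Gamma_{\mu'}w$ almost constant.} We add waves one after another, in the manner of Nash \cite{na}. Suppose that $g=1-\Gamma_{\mu'}w$ takes values in $[g_-,g_+]$ with $g_->0$. The function $g$ is smooth and periodic, with derivatives controlled by those of $w$. For an integer $\Lambda$ put
\[
\tilde w(t)=w(t)+\big(g(t)/(2M_0)\big)^{1/2}\Lambda^{-\alpha/2}\cos\Lambda t.
\]
In an increment of the new term, freezing the amplitude at $t$ makes an error $O(\Lambda^{-\alpha/2}(|y|\wedge1))$. Expanding the square and using (\ref{cross}), we get
\[
\Gamma_{\mu'}\tilde w(t)=\Gamma_{\mu'}w(t)+\frac{g(t)}{2M_0}(\Gamma_{\mu'_\Lambda}\cos)(\Lambda t)+O(\vartheta(\Lambda)).
\]
For large $\Lambda$, the function $1-\Gamma_{\mu'}\tilde w$ thus takes values in $[g_-/4,(1-m_0/(4M_0))g_+]$. Starting from $w=0$, a fixed number of steps yields $w$ with $23/24\le\Gamma_{\mu'}w\le1$ and with uniform bounds on all derivatives. Subtracting a constant, we may assume that $w$ has a periodic primitive.

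\emph{Three shears.} Let $\xi_i$, $i=0,1,2$, be the unit vectors at the angles $i\pi/3$. Let $w_i$ be the function just constructed for $\xi_i$ and $\mu'_{\Lambda^i}$, and $W_i(t)=\int_0^tw_i(s)ds$. Put
\[
U(x)=\sum_{i=0}^2\Lambda^{-i(1+\alpha/2)}W_i(\Lambda^i\xi_i\cdot x)\xi_i^\perp,
\]
so that $\nabla U(x)\ee=\sum_i\Lambda^{-i\alpha/2}w_i(\Lambda^i\xi_i\cdot x)(\xi_i\cdot\ee)\xi_i^\perp$. Let $\theta_i$ be the oriented angle from $\ee$ to $\xi_i$. Then
\[
\mathcal Q_\ee\big((\xi_i\cdot\ee)\xi_i^\perp\big)=\cos^2\theta_i\cos2\theta_i=\tfrac14+\tfrac12\cos2\theta_i+\tfrac14\cos4\theta_i.
\]
These three numbers lie in $[-1,1]$ and add up to $3/4$. So the diagonal terms contribute at least $3/4-3/24$ to the integral in the lemma. By scaling, the cross term with indices $i<j$ is at most $C\vartheta(\Lambda^{j-i})$ in modulus. A large fixed $\Lambda$ completes the proof.
\end{proof}

\begin{lemma}\label{env}
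For $t\in(0,1]$, $\ell_t$ has a density bounded by $Ct^{-2/\alpha}$. There is $a_1>2/\alpha$ such that, almost surely, $2t^{a_1}\le|\ell_t|\le\frac12t^{1/3}$ for all small $t>0$.
\end{lemma}

\begin{proof}
By (\ref{nu2}), $|\E e^{i\xi\cdot\ell_t}|\le e^{-ct|\xi|^\alpha}$ for $|\xi|\ge1$, which gives the density bound. Fix $p\in(\alpha\vee1,2)$. By Lemma \ref{si}(i), $\E[\sup_{r\le t}|\ell_r|^p]\le Ct$. In particular,
\[
\PP\Big(\sup_{t\le2T}|\ell_t|>\tfrac12T^{1/3}\Big)\le CT^{1-p/3}.
\]
Let $a_1=2/(\alpha(2-p))$ and $\varrho=2(2T)^{a_1}$, with $T$ small. If $\ell$ enters $\{|x|<\varrho\}$ during $[T,2T]$, then by the strong Markov property it stays in $\{|x|\le2\varrho\}$ for a further time $c\varrho^p\le T$ with probability at least $1/2$. The expected time spent in this ball during $[T,3T]$ is at most $CT^{1-2/\alpha}\varrho^2$. Hence
\[
\PP\Big(\inf_{T\le t\le2T}|\ell_t|<\varrho\Big)\le CT^{1-2/\alpha}\varrho^{2-p}\le CT.
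\]
Now apply the Borel--Cantelli lemma along $T=2^{-k}$.
\end{proof}

\emph{Construction of the drift.} Since $\beta<1-\alpha/2$, we can fix $\sigma$ with
\[
0\vee(\alpha+\beta-1)<\sigma<\alpha/2.
\]
Let $\chi$ be smooth with compact support in $\{1/2<|x|<2\}$, and such that the functions $\chi_k(x)=\chi(2^kx)$ satisfy $\sum_{k\in\mathbf Z}\chi_k^2=1$ off the origin. Let $m$ be a large integer, $R_k=2^{mk}$, and let $U_k$ be given by Lemma \ref{profile} for $\mu_{R_k}$. For $0<|x|\le1/2$ and $|\ee|=1$ put
\[
P(y)=\sum_k\chi_k(x)R_k^{-\sigma}(\delta_{R_ky}\nabla U_k)(R_kx)\ee,\qquad\Theta(x)=\sum_k\chi_k(x)^2R_k^{\alpha-2\sigma}.
\]
At most two consecutive indices contribute. By Lemma \ref{profile}, (\ref{cross}) and scaling,
\[
\int\mathcal Q_\ee(P)d\mu\ge\big(\tfrac12-C_2\vartheta(2^m)\big)\Theta(x),\qquad\int|P|^2d\mu\le C_2\Theta(x),
\]
with $C_2$ independent of $m$. Fix $m$ so large that
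\[
C_2\vartheta(2^m)\le\tfrac16,\qquad m\sigma\ge2,\qquad m(\alpha-2\sigma)\ge7,\qquad m\beta\ge3a_1.
\]
Then
\begin{equation}
\int\mathcal Q_\ee(P)d\mu\ge\tfrac13\Theta(x),\qquad\Theta(x)\ge(2|x|)^{-7}.\label{P}
\end{equation}
From now on $C$ may depend on $m$. Define
\[
u(x)=\sum_{k\ge k_0}\chi_k(x)R_k^{-1-\sigma}U_k(R_kx),\qquad\Phi(x)=x+u(x).
\]
Write $R=|x|^{-m}$. For $0<|x|\le1$, uniformly in $k_0$,
\begin{equation}
|D^ju(x)|\le CR^{j-1-\sigma},\quad j=0,1,2,3.\label{Du}
\end{equation}
Let $\eta\in(0,1/10]$ be a small number, depending only on $C_2$, which is chosen in Lemma \ref{lyap}. Take $k_0\ge3$ so large that $|\nabla u|_0\le\eta$.

Let $\zeta$ be smooth, equal to $1$ on $\{|y|\le1/8\}$ and to $0$ outside $\{|y|\le1/4\}$. Put $w(0)=0$,
\[
w(x)=\int\big[\zeta(y/|x|)\delta_yu(x)-1_{\alpha\ge1}\nabla u(x)y\big]\mu(dy),\quad x\ne0,
\]
and
\[
\tilde b=-(I_2+\nabla u)^{-1}w.
\]

\emph{Regularity.} Both $u$ and $w$ vanish for $|x|\ge1/2$. Split the integral defining $w$ at $|y|=1/(8R)$, and use Taylor's formula on the inner part, where $\zeta=1$. By (\ref{Du}) and (\ref{nu1}),
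\[
|w(x)|+R^{-1}|\nabla w(x)|\le CR^{\alpha-1-\sigma}(1+\ln R)\le CR^{-\beta}.
\]
Hence $|\tilde b|\le CR^{-\beta}$ and $|\nabla\tilde b|\le CR^{1-\beta}$. These bounds imply $\tilde b\in C^\beta$. Indeed, if $|x'|\le|x|\le1$, use the first bound when $|x-x'|\ge|x|^m/2$, and the second one along the segment $[x,x']$ otherwise. In the same way, $u\in C^{1+\sigma}$.

Since $1+\sigma>\alpha$, the function $v=\mathcal Lu-w$ is continuous. For $x\ne0$,
\[
v(x)=\int[1-\zeta(y/|x|)]\delta_yu(x)\mu(dy).
\]
The integrand vanishes unless $|x|\le8|y|$. By (\ref{Du}), its gradient in $x$ is at most $C|y|^{m\sigma}\le C|y|^2$. So $v$ is Lipschitz.

By construction, $\nabla\Phi\,\tilde b+\mathcal Lu=v$. Therefore, if $Y,Y'$ both satisfy (\ref{planar}), It\^o's formula shows that $Z=\Phi(Y)-\Phi(Y')$ satisfies
\begin{equation}
dZ_t=[v(Y_t)-v(Y'_t)]dt+\int_{|y|\le1}[\delta_{\Pi y}u(Y_{t-})-\delta_{\Pi y}u(Y'_{t-})]q(dt,dy).\label{Z}
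\end{equation}
Let $\varphi(z)=|z|^{-\eta}$. For $x\ne x'$, write $z=\Phi(x)-\Phi(x')$ and $J(y)=\delta_yu(x)-\delta_yu(x')$. The drift of $\varphi(Z_t)$ is $\mathcal G(Y_t,Y'_t)$, where
\[
\mathcal G(x,x')=\nabla\varphi(z)\cdot[v(x)-v(x')]+\int[\varphi(z+J)-\varphi(z)-\nabla\varphi(z)\cdot J]d\mu.
\]

\begin{lemma}\label{lyap}
If $\eta$ is small, there are $r_0,C>0$ such that
\[
\mathcal G(x,x')\le-|x|^{-6}\varphi(z)+C|x|^{-6m},\qquad0<|x|\le r_0,\ x'\ne x.
\]
\end{lemma}

\begin{proof}
The first term of $\mathcal G$ is at most $C\varphi(z)$. Let $\ee=(x-x')/|x-x'|$ and $\hat z=z/|z|$. Since $|\nabla u|\le\eta$, we have $|\hat z-\ee|\le2\eta$, $|J|\le3\eta|z|$ and $|J(y)|\le|y|$. The Hessian of $\varphi$ is $-\eta|z|^{-\eta-2}(I_2-(2+\eta)\hat z\otimes\hat z)$, and its third derivatives are $O(\eta|z|^{-\eta-3})$. So, with an absolute constant $C_3$,
\begin{equation}
\varphi(z+J)-\varphi(z)-\nabla\varphi(z)\cdot J\le-\tfrac\eta2|z|^{-\eta-2}\big[\mathcal Q_\ee(J)-C_3\eta|J|^2\big].\label{taylor}
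\end{equation}
Choose $\eta$ with $C_2C_3\eta\le1/12$.

If $|x-x'|>|x|^{2m}$, then $|z|\ge|x|^{2m}/2$. Since $\int|J|^2d\mu\le C$, both $\mathcal G(x,x')$ and $|x|^{-6}\varphi(z)$ are at most $C|x|^{-6m}$.

Let now $|x-x'|\le|x|^{2m}$ and $|x|\le r_0\le2^{-k_0}$. We claim that
\begin{equation}
\Big|\frac{J(y)}{|x-x'|}-P(y)\Big|\le C\Big(\frac{|y|}{|x|}\wedge1\Big).\label{lin}
\end{equation}
For $|y|>|x|/4$, both terms on the left are bounded. Let $|y|\le|x|/4$. The quotient is the average of $\delta_y\nabla u(\cdot)\ee$ over the segment $[x',x]$. By (\ref{Du}) with $j=3$, it differs from $\delta_y\nabla u(x)\ee$ by at most $CR^2|x-x'||y|\le C|y|$. Next,
\[
\nabla u=\sum_{k\ge k_0}\chi_kR_k^{-\sigma}(\nabla U_k)(R_k\,\cdot)+\sum_{k\ge k_0}R_k^{-1-\sigma}U_k(R_k\,\cdot)\otimes\nabla\chi_k.
\]
Within the distance $|x|/4$ of $x$, a bounded number of indices contribute, and the gradients of the $\chi_k$ and of the second sum are at most $C/|x|$. This proves (\ref{lin}).

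The square of the right side of (\ref{lin}) has $\mu$-integral at most $C|x|^{-\alpha}$, which is $o(\Theta(x))$ as $x\to0$. By (\ref{P}) and the choice of $\eta$, for small $r_0$,
\[
\int\big[\mathcal Q_\ee(J)-C_3\eta|J|^2\big]d\mu\ge\tfrac15\Theta(x)|x-x'|^2.
\]
By (\ref{taylor}), $\mathcal G(x,x')\le(C-c|x|^{-7})\varphi(z)$. This is at most $-|x|^{-6}\varphi(z)$ if $r_0$ is small.
\end{proof}

\emph{Absence of a strong solution.} Suppose that $X=F(L)$ is a strong solution on some interval, and let $Y=\Pi X$. We have $|\tilde b(x)|\le C(|x|^{m\beta}\wedge|x|)$. Lemma \ref{env} and Gronwall's inequality give $|Y_t|\le Ct^{1/3}$ for small $t$, and then $|Y_t-\ell_t|\le Ct^{1+m\beta/3}$. So, almost surely, for all small $t>0$,
\begin{equation}
V_t=0,\qquad|Y_t-\ell_t|\le t^{a_1},\qquad t^{a_1}\le|Y_t|\le t^{1/3}.\label{window}
\end{equation}
Fix $T\le r_0^3$ so small that $X$ is defined on $[0,2T]$ and (\ref{window}) holds on $(0,2T]$ with probability at least $3/4$.

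Let $L'$ be an independent copy of $L$, on an extension of the probability space. For $s\in(0,T)$, let $L^{(s)}$ have the increments of $L'$ on $[0,s]$ and those of $L$ afterwards. Put $Y^{(s)}=\Pi F(L^{(s)})$. Then
\begin{equation}
Y^{(s)}_T-Y_T\to0\quad\text{in probability as }s\to0.\label{close}
\end{equation}
Indeed, the $\sigma$-algebras $\sigma(L_t-L_{s_0}:t\ge s_0)$, $s_0>0$, generate $\sigma(L)$. So $Y_T$ can be approximated in probability by a function of the increments of $L$ after some $s_0>0$. For $s\le s_0$, the same random variable approximates $Y^{(s)}_T$ equally well.

We now contradict (\ref{close}). Let $\Omega_s=\{|Y_s-Y^{(s)}_s|\ge s^{a_1}\}$, and let $\ell'$ correspond to $L'$. By Lemma \ref{env}, $\PP(|\ell_s-\ell'_s|\le3s^{a_1})\le Cs^{2a_1-2/\alpha}$. Together with (\ref{window}) for both processes, this gives $\PP(\Omega_s)\to1$ as $s\to0$.

Work in the filtration of $L$ enlarged by $\sigma(L')$. Both $Y$ and $Y^{(s)}$ are adapted to it, and $N$ is still a Poisson measure. Let $\tau$ be the first time $t\ge s$ at which $V$ jumps or $|Y_t|\notin[t^{a_1},t^{1/3}]$. Then $\PP(\tau>T)\ge3/4$. On $[s,\tau\wedge T]$, the process $Z=\Phi(Y)-\Phi(Y^{(s)})$ satisfies (\ref{Z}), once we omit the effect of a possible jump of $V$ at $\tau$. By Lemma \ref{lyap}, the drift of $e^{-1/t}\varphi(Z_t)$ before $\tau$ is at most
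\[
e^{-1/t}\big[(t^{-2}-|Y_t|^{-6})\varphi(Z_t)+C|Y_t|^{-6m}\big]\le Ce^{-1/t}t^{-6ma_1}\le C.
\]
Let $\tau_j=T\wedge\tau\wedge\inf\{t\ge s:|Z_t|\le1/j\}$. Since $|J|\le3\eta|z|$, the process $Z$ does not jump to zero, and It\^o's formula gives
\[
\E\big[1_{\Omega_s}e^{-1/\tau_j}\varphi(Z_{\tau_j})\big]\le Ce^{-1/s}s^{-\eta a_1}+C\le C,
\]
with $C$ independent of $s$ and $j$. Let $j\to\infty$. By Fatou's lemma, $Z$ stays away from zero on $[s,\tau\wedge T]$ almost surely on $\Omega_s$, and
\[
\E\big[1_{\Omega_s\cap\{\tau>T\}}|Z_T|^{-\eta}\big]\le Ce^{1/T}.
\]
Since $\Phi$ is Lipschitz, for every $\delta>0$
\[
\limsup_{s\to0}\PP\big(|Y^{(s)}_T-Y_T|\le\delta\big)\le\tfrac14+Ce^{1/T}\delta^\eta.
\]
For small $\delta$ this contradicts (\ref{close}). Hence there is no strong solution.

Finally, if a subsequence of $X^n$ converged uniformly in probability, its limit would be adapted to the filtration of $L$. It would also solve (\ref{sde}), because $b$ is bounded and continuous. This has just been excluded. \qed

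\section{Appendix}

The following inequalities are classical. For (i) and (ii) see \cite{le,ku} and the Appendix of \cite{mx}. For (iii) see \cite[Theorem 21.1]{bu}.

\begin{lemma}\label{app}
Let $F_r(y)$ be a predictable vector function, and $I_s=\int_0^1\int|F_r(y)|^s\nu(dy)dr$. The constants below depend only on $p$ and the dimension.

(i) Let $I_2<\infty$ almost surely, and $U_t=\int_0^t\int F_r(y)q(dr,dy)$. Then
\[
\E(U^*)^p\le C\begin{cases}\E I_2^{p/2}&\text{if }0<p\le2,\\\E I_p&\text{if }1\le p\le2,\\\E I_2^{p/2}+\E I_p&\text{if }p\ge2.\end{cases}
\]

(ii) The $p$-th moment of $\int_0^1\int|F_r(y)|N(dr,dy)$ is at most $\E I_p$ if $0<p\le1$, and at most $C(\E I_1^p+\E I_p)$ if $p\ge1$.

(iii) Let $d_1,\ldots,d_k$ be martingale differences. Suppose that $|d_i|\le A$ and that the sum of their conditional variances is at most $B^2$, for constants $A,B$. Then for $p\ge2$,
\[
\Big\|\max_{j\le k}|d_1+\dots+d_j|\Big\|_p\le C(A+B).
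\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{bcd} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{bu} D. L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{b} O. Butkovsky, Lectures on stochastic sewing with applications, arXiv:2510.12165.

\bibitem{bdg} O. Butkovsky, K. Dareiotis and M. Gerencs\'er, Strong rate of convergence of the Euler scheme for SDEs with irregular drift driven by L\'evy noise, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 61 (2025); arXiv:2204.12926.

\bibitem{cmp} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case, \emph{J. Funct. Anal.} 278 (2020).

\bibitem{czz} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes, \emph{Trans. Amer. Math. Soc.} 374 (2021), 7621--7655.

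\bibitem{dg} K. Dareiotis and M. Gerencs\'er, On the regularisation of the noise for the Euler--Maruyama scheme with irregular drift, \emph{Electron. J. Probab.} 25 (2020).

\bibitem{df} A. Debussche and N. Fournier, Existence of densities for stable-like driven SDE's with H\"older continuous coefficients, \emph{J. Funct. Anal.} 264 (2013), 1757--1778.

\bibitem{hr} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.

\bibitem{j} J. Jacod, The Euler scheme for L\'evy driven stochastic differential equations: limit theorems, \emph{Ann. Probab.} 32 (2004), 1830--1872.

\bibitem{ku} H. Kunita, Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms, in \emph{Real and Stochastic Analysis}, Birkh\"auser, 2004, 305--373.

\bibitem{lr} Y. Le Jan and O. Raimond, Integration of Brownian vector fields, \emph{Ann. Probab.} 30 (2002), 826--873.

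\bibitem{le} E. Lenglart, Relation de domination entre deux processus, \emph{Ann. Inst. H. Poincar\'e B} 13 (1977), 171--179.

\bibitem{lz} Y. Li and G. Zhao, Euler--Maruyama scheme for SDE driven by L\'evy process with H\"older drift, arXiv:2304.13952.

\bibitem{luz} D. Luo and G. Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.

\bibitem{mx} R. Mikulevi\v{c}ius and F. Xu, On the rate of convergence of strong Euler approximation for SDEs driven by L\'evy processes, \emph{Stochastics} 90 (2018), 569--604; arXiv:1608.02303.

\bibitem{na} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{ns} A. Neuenkirch and M. Sz\"olgyenyi, The Euler--Maruyama scheme for SDEs with irregular drift: convergence rates via reduction to a quadrature problem, \emph{IMA J. Numer. Anal.} 41 (2021), 1164--1196.

\bibitem{p} E. Priola, Pathwise uniqueness for singular SDEs driven by stable processes, \emph{Osaka J. Math.} 49 (2012), 421--447.

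\bibitem{ttw} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of drift-type for L\'evy processes, \emph{J. Math. Kyoto Univ.} 14 (1974), 73--92.

\end{thebibliography}

\end{document}
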